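\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{algorithmic,algorithm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\bl}{\bar{\lambda}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{techlemma}{Technical Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{model}{Model}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\title{Trees, influences, and a fifth-power bound for quantum speedups on random inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum algorithms can need exponentially fewer queries than classical ones when their input is highly structured. Aaronson and Ambainis conjectured that the advantage is only polynomial on uniformly random inputs, and reduced this claim to the existence of an influential variable for every bounded polynomial of low degree. Both statements were recently proved by Turturean. However, the size of the advantage remains unknown, and the best bounds known to us involve the sixth power of the degree or of the number of queries. In this paper, we lower this exponent to five. We prove that every polynomial $f:\{-1,1\}^n\to[0,1]$ of degree $d$ and variance $V>0$ has a variable of influence at least $cV^{5/2}/(d^5\log(d/V))$. We also prove that the acceptance probability of a $T$-query quantum algorithm is approximated within $\varepsilon$, outside a fraction $\delta$ of the inputs, by a decision tree of depth $O(T^5\varepsilon^{-3}\log^3(2/\delta))$. Up to one logarithm, the same holds for all bounded polynomials.

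\medskip
\noindent\emph{Index Terms} --- Decision trees, influences, Aaronson--Ambainis conjecture, quantum query complexity.

\medskip
\noindent 2020 Mathematics Subject Classification: 68Q12, 06E30, 60E15.
\end{abstract}

\section{Introduction}

A query algorithm learns about a string $x\in\{-1,1\}^n$ by reading its coordinates. A deterministic algorithm reads them one at a time and is thus a decision tree, whereas a quantum algorithm may read them in superposition. The two models are polynomially related for total Boolean functions \citep{BBCMW}, but they can be exponentially far apart when $x$ is promised to lie in a small set. Uniformly random inputs, on a few of which the algorithms may fail, form the natural intermediate case. This is also the setting of the random oracle model in cryptography.

\citet{AA} conjectured that, in this setting, the acceptance probability of a quantum algorithm with $T$ queries can be approximated by a tree of depth polynomial in $T$. This probability is a polynomial of degree at most $2T$ with values in $[0,1]$, and they showed that it suffices to find an influential variable in every such polynomial. For Boolean-valued polynomials, such a variable is provided by the inequality of \citet{OSSS}. For bounded ones, the available estimates long remained exponential in the degree \citep{DFKO}.

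The conjecture was proved by \citet{Tur}; see \citet{BDSTb} for an exposition. He finds a variable of influence at least $cV^{5/2}/d^6$, where $d$ is the degree and $V$ the variance, and deduces a tree of depth $(4T)^8\varepsilon^{-14}\delta^{-8}$ with error at most $\varepsilon$ outside a fraction $\delta$ of the inputs. For decision problems, \citet{HMP} reduce the exponent of $T$ to six, with a polynomial dependence on $1/\delta$. Applications to cryptography require a polylogarithmic dependence on $1/\delta$, which \citet[Theorem~7.1]{CKT} obtain with depth $O(T^{18}\varepsilon^{-10}\log^{7/2}(1/\delta))$. A strong form of the conjecture is also proved by \citet{BLS}, who extend Talagrand's inequality to averaged certificates by a coupling argument. Our Theorem~\ref{thm:conc} is a statement of that type, and we make no quantitative comparison with their bounds. In the opposite direction, Grover's search gives a quadratic speedup on random inputs, and a superquadratic one has recently been announced \citep{Super}.

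The exponent six in Turturean's bound is the sum of three equal terms. Two come from the cost of fractional certificates, which can be of order $d^2$. The third comes from the total $L^1$ influence, that is, the sum of the mean absolute increments of the polynomial. \citet{BB} first bounded this quantity by a power of $d$. \citet{FHKL} obtained the order $d^2$ and conjectured the order $d$. We do not prove their conjecture. We show instead that any $s$ coordinates contribute $O(d\log 2s)$, even in operator norm, and that this weaker estimate is all that is needed.

\paragraph{Agenda.} Section~\ref{sec:notation} introduces certificates, the two results that we quote, and a greedy tree. Section~\ref{sec:main} derives a concentration inequality, a depth bound and an influence bound from a general assumption on the increments of a function. We verify this assumption for bounded polynomials in Section~\ref{sec:poly} and for quantum algorithms in Section~\ref{sec:quantum}. This gives the exponent five in both cases (Theorems~\ref{thm:poly} and~\ref{thm:quantum}). Hence the exponent six is not optimal. We do not determine the optimal exponent. All proofs are in Section~\ref{sec:proofs}.

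\section{Notation and definitions}
\label{sec:notation}

Let $\Omega=\{-1,1\}^n$, and let $X,X'$ be independent and uniform on $\Omega$. We write $x^j$ for the point $x$ with its $j$th coordinate flipped. For $f:\Omega\to\mathbb{R}$, set
\[
D_jf(x)=f(x)-f(x^j),\qquad \Inf_j(f)=\E[(D_jf(X))^2].
\]
In the expansion $f=\sum_S\hat f(S)\chi_S$, where $\chi_S(x)=\prod_{j\in S}x_j$, the degree of $f$ is the largest $|S|$ with $\hat f(S)\neq0$, and $\Inf_j(f)=4\sum_{S\ni j}\hat f(S)^2$. We write $\V[f]$ for the variance of $f(X)$. Logarithms are natural.

\subsection{Fractional certificates}

A \emph{certificate} for $f$ is a map $\lambda:\Omega\to[0,\infty)^n$ such that
\[
|f(x)-f(y)|\leq\sum_{j:\,x_j\neq y_j}\lambda_j(x)\qquad\text{for all }x,y\in\Omega.
\]
Its \emph{cost} is $\max_x\sum_j\lambda_j(x)$, and the \emph{weight} of variable $j$ is $\bl_j=\E[\lambda_j(X)]$. We use the following two results.

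\begin{fact}[{\citealp[Theorem~1.7]{ABD}}]
\label{fact:cert}
Every $f:\Omega\to[0,1]$ of degree at most $d$ has a certificate of cost at most $\pi^2d^2/4\leq3d^2$.
\end{fact}

\begin{fact}[All-pairs inequality; \citealp{Tur}, as stated in \citealp{BDSTb}]
\label{fact:pairs}
Let $g:\Omega\to\{0,1\}$ be nonconstant, let $\mu$ be a certificate for $g$, and let $w\in(0,\infty)^n$. Then
\[
\sum_{j=1}^n\frac{\Inf_j(g)}{w_j}\geq4\,\E\left[\frac{\one_{g(X)=1,\;g(X')=0}}{\sum_{j:\,X_j\neq X'_j}w_j\mu_j(X)\mu_j(X')}\right].
\]
The denominator is positive whenever the numerator is, and the ratio is taken to be zero otherwise.
\end{fact}

\subsection{Tree construction}

A \emph{cell} $A$ is a subset of $\Omega$ obtained by fixing some coordinates. The other coordinates are \emph{free}. Given a certificate $\lambda$ of cost at most $K>0$, define
\[
\bl_j(A)=\E[\lambda_j(X)\mid X\in A],\qquad \Phi(A)=\sum_{j\text{ free in }A}\bl_j(A)\in[0,K].
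\]
Algorithm~\ref{alg:tree} splits a cell as long as it has a free variable of large weight. It is the analogue for certificates of the simulator of \citet{BDSTa}, which uses the query weights of a quantum algorithm.

\begin{algorithm}[ht]
\caption{The greedy tree $\tree_r$.}
\label{alg:tree}
\begin{algorithmic}[1]
\STATE \textbf{Inputs:} a function $f$, a certificate $\lambda$ of cost at most $K$, a threshold $r\in(0,1]$.
\STATE Start from the tree whose only leaf is $\Omega$.
\WHILE{some leaf $A$ has a free variable $j$ with $\bl_j(A)>rK$}
\STATE Split $A$ along a free variable $j_A$ that maximizes $\bl_j(A)$.
\ENDWHILE
\STATE \textbf{Output:} the tree, each cell $A$ being labelled by a median of $f$ on $A$.
\end{algorithmic}
\end{algorithm}

We denote by $\tau(x)$ the depth of the leaf of $\tree_r$ containing $x$. A tree, truncated or not, predicts at $x$ the label of the last cell that $x$ reaches. We count only queries, and make no claim about the time needed to build the tree.

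\section{Main theoretical results}
\label{sec:main}

The depth of the greedy tree is governed by a telescoping sum: the total weight at a cell is the weight removed by the splits below it, plus the weight left in the leaves.

\begin{proposition}
\label{prop:depth}
For every cell $A$ of $\tree_r$,
\begin{equation}
\Phi(A)=\sum_{\substack{B\subset A\\ B\text{ inner cell}}}\P[X\in B\mid X\in A]\,\bl_{j_B}(B)+\sum_{\substack{B\subset A\\ B\text{ leaf}}}\P[X\in B\mid X\in A]\,\Phi(B).
\label{eq:telescope}
\end{equation}
Consequently, $\P\big[\tau(X)>k\lceil e/r\rceil\big]\leq e^{-k}$ for every integer $k\geq0$.
\end{proposition}

It remains to show that $f$ is nearly constant on each leaf. For this we need an assumption on its increments.

\begin{model}[General model]
\label{mod:general}
The function $f:\Omega\to[0,1]$ has degree at most $d\geq1$ and a certificate $\lambda$ of cost at most $K>0$. Moreover, there is a function $\Gamma:[1,\infty)\to[0,\infty)$ such that
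\begin{equation}
\sum_{j=1}^na_j\,\E\big[h(X)h(X^j)\,|D_jf(X)|\big]\leq\Gamma(s)\,\E[h(X)^2]
\label{eq:incr}
\end{equation}
for all $s\geq1$, all $a\in[0,1]^n$ with $\sum_ja_j\leq s$, and all $h:\Omega\to[0,\infty)$.
\end{model}

With $h=1$, inequality~\eqref{eq:incr} bounds a weighted sum of $L^1$ influences. With general $h$, it bounds the largest eigenvalue of the matrix of weighted absolute increments. It is this stronger form that yields exponential tails. Under Model~\ref{mod:general}, we set
\begin{equation}
\theta(r)=K^2r\,\big(\Gamma(1/r)+2d\big),\qquad r\in(0,1].
\label{eq:theta}
\end{equation}

\begin{theorem}
\label{thm:conc}
Assume Model~\ref{mod:general} holds and that $\max_j\bl_j\leq rK$ for some $r\in(0,1]$. Let $m$ be a median of $f(X)$. Then $\E|f(X)-m|^3\leq12\,\theta(r)$ and, for all $t>0$,
\[
\P\big[|f(X)-m|\geq t\big]\leq15\exp\left(-\sqrt{\frac{t^3}{9\,\theta(r)}}\right).
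\]
\end{theorem}

Only the averages $\bl_j$ are required to be small: at any given point, $f$ may depend strongly on a few variables. The proof applies Fact~\ref{fact:pairs} to the level sets of $f$, as in \citet{Tur}. We integrate over the levels against an exponential weight and, in the spirit of Herbst's argument, obtain a differential inequality for the Laplace transform of $f$.

The next lemma allows us to use Theorem~\ref{thm:conc} inside a cell, or after averaging over some variables. For $J\subset\{1,\dots,n\}$, let $X_J=(X_j)_{j\in J}$.

\begin{lemma}
\label{lem:closure}
If $f$ satisfies Model~\ref{mod:general}, then so do the following functions, with the same $d$, $K$ and $\Gamma$:
\begin{itemize}
\item[$(i)$] the function $1-f$, with certificate $\lambda$;
\item[$(ii)$] the restriction of $f$ to a cell with free variables $J$, with certificate $(\lambda_j)_{j\in J}$;
\item[$(iii)$] the function $\E[f(X)\mid X_J]$, with certificate $(\E[\lambda_j(X)\mid X_J])_{j\in J}$.
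\end{itemize}
\end{lemma}

\begin{theorem}
\label{thm:general}
Assume Model~\ref{mod:general} holds.
\begin{itemize}
\item[$(i)$] If $V=\V[f]>0$, there exist $r\in(0,1]$ and a variable $j$ such that $\theta(r)\geq V^{3/2}/34$ and $\Inf_j(f)\geq2Vr$.
\item[$(ii)$] Let $\varepsilon,\delta\in(0,1)$ and $L=\log(30/\delta)$. If $\theta(r)\leq\varepsilon^3/(9L^2)$, then $\tree_r$ has a truncation of depth at most $4L/r$ whose prediction $\tilde f$ satisfies
\begin{equation}
\P\big[|f(X)-\tilde f(X)|\geq\varepsilon\big]\leq\delta.
\label{eq:approx}
\end{equation}
\end{itemize}
\end{theorem}

For constant variance and accuracy, both bounds are governed by the product $K^2(\Gamma+2d)$. Since $K$ is of order $d^2$, the exponent five follows as soon as $\Gamma$ is nearly linear in $d$.

\section{Bounded polynomials}
\label{sec:poly}

\begin{model}[Polynomial model]
\label{mod:poly}
The function $f:\Omega\to[0,1]$ has degree at most $d\geq1$.
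\end{model}

\begin{proposition}
\label{prop:poly}
Under Model~\ref{mod:poly}, inequality~\eqref{eq:incr} holds with $\Gamma(s)=d\,(3+\log s)$. In particular, for every nonempty set $J$ of variables,
\[
\sum_{j\in J}\E|D_jf(X)|\leq d\,(3+\log|J|).
\]
\end{proposition}

Proposition~\ref{prop:poly} shows that the conjecture of \citet{FHKL} holds up to a factor $\log n$. It is a real-valued counterpart of the theorem of \citet{ABKRT} that the spectral sensitivity of a Boolean function is at most a constant times its approximate degree. The matrix of \emph{signed} increments is a commutator, whose norm is at most $d$ by Bernstein's inequality. Taking absolute values costs a logarithm, as is classical for commutator estimates \citep{Davies}.

The dimension $n$ does not enter our final bounds. Indeed, the weights $\bl_j$ sum to at most $K$, so that Theorem~\ref{thm:conc} evaluates $\Gamma$ only at $s=1/r$.

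\begin{theorem}[Polynomial model]
\label{thm:poly}
Assume Model~\ref{mod:poly} holds. If $V=\V[f]>0$, then
\[
\max_j\Inf_j(f)\geq\frac{V^{5/2}}{4000\,d^5\log(d/V)}.
\]
Moreover, for all $\varepsilon,\delta\in(0,1)$ and with $L=\log(30/\delta)$, there is a decision tree satisfying~\eqref{eq:approx} whose depth is at most
\[
8000\,\frac{d^5L^3}{\varepsilon^3}\,\log\frac{dL}{\varepsilon}.
\]
\end{theorem}

\section{Quantum algorithms}
\label{sec:quantum}

The logarithm in Proposition~\ref{prop:poly} is not needed for acceptance probabilities. The following model covers both the phase oracle and the bit-flip oracle.

\begin{model}[Quantum model]
\label{mod:quantum}
Let $\Pi_0,\dots,\Pi_n$ be orthogonal projections that sum to the identity of a Hilbert space, and let $O_x=\Pi_0+\sum_{j=1}^nx_j\Pi_j$. There are an integer $T\geq1$, a unit vector $u$, unitary operators $U_1,\dots,U_T$ and an operator $0\leq M\leq I$ such that
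\[
f(x)=\langle\psi_x,M\psi_x\rangle,\qquad\psi_x=U_TO_x\cdots U_1O_xu.
\]
\end{model}

Such a function takes values in $[0,1]$ and has degree at most $2T$. The hybrid argument of \citet{BBBV}, used from both ends of each edge, gives the following bound.

\begin{proposition}
\label{prop:quantum}
Under Model~\ref{mod:quantum}, inequality~\eqref{eq:incr} holds with $\Gamma(s)=2T$.
\end{proposition}

\begin{theorem}[Quantum model]
\label{thm:quantum}
Assume Model~\ref{mod:quantum} holds. Then
\[
\max_j\Inf_j(f)\geq\frac{\V[f]^{5/2}}{15000\,T^5}.
\]
Moreover, for all $\varepsilon,\delta\in(0,1)$, there is a decision tree satisfying~\eqref{eq:approx} whose depth is at most
\[
32000\,\frac{T^5}{\varepsilon^3}\,\log^3\frac{30}{\delta}.
\]
\end{theorem}

Up to its constant, the first statement also follows by inserting Proposition~\ref{prop:quantum}, with $h=1$, in the general influence bound of \citet{Tur}. The second uses the full strength of~\eqref{eq:incr}. It replaces the exponents $(18,10,7/2)$ of \citet{CKT} by $(5,3,3)$.

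\begin{corollary}
\label{cor:decision}
Let $F$ be a Boolean function defined on a fraction $\rho>0$ of $\Omega$, and computed on its domain by a quantum algorithm with $T$ queries and error at most $1/3$. For every $\alpha\in(0,1)$, some decision tree of depth $O\big(T^5\log^3(2/(\alpha\rho))\big)$ agrees with $F$ on at least a fraction $1-\alpha$ of its domain.
\end{corollary}

The corresponding bound of \citet{HMP} is $O(T^6/(\alpha\rho)^2)$.

\begin{remark}
Inequality~\eqref{eq:incr} cannot be improved beyond its logarithm. For the parity of $d$ variables, taking $h=1$ and $a_j=1$ on these variables shows that $\Gamma(d)\geq d$. An exponent below five therefore requires a change elsewhere in the argument.
\end{remark}

\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:depth}]
Let $B$ be an inner cell with children $B_-$ and $B_+$. For each $j$, the weight $\bl_j(B)$ is the average of $\bl_j(B_-)$ and $\bl_j(B_+)$. The children have the same free variables as $B$, except for $j_B$. Thus
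\[
\Phi(B)-\tfrac12\Phi(B_-)-\tfrac12\Phi(B_+)=\bl_{j_B}(B).
\]
Multiplying by $\P[X\in B\mid X\in A]$ and summing over the inner cells $B\subset A$ gives~\eqref{eq:telescope}.

We have $0\leq\Phi\leq K$, and $\bl_{j_B}(B)>rK$ for every inner cell. Hence, given $X\in A$, the expected number of splits that $X$ undergoes from $A$ onwards is at most $1/r$. By Markov's inequality, this number exceeds $N=\lceil e/r\rceil$ with conditional probability at most $1/e$. Applying this to each inner cell of depth $kN$ yields
\[
\P[\tau(X)>(k+1)N]\leq e^{-1}\,\P[\tau(X)>kN],
\]
and the result follows by induction.
\end{proof}

The proof of Theorem~\ref{thm:conc} uses the following estimate. The three technical lemmas are proved at the end of the section.

\begin{techlemma}
\label{tech:exp}
Let $f:\Omega\to[0,1]$ have degree at most $d\geq1$, let $b>0$, and let $h=e^{bf}$. Then $\sum_j\Inf_j(h)\leq4bd\,\E[h(X)^2]$.
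\end{techlemma}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Write $\theta=\theta(r)$ and $g_t=\one_{f>t}$.

\medskip\noindent\textbf{A single level.}
We claim that, for every $t>m$ that is not a value of $f$,
\begin{equation}
(t-m)\,\E\big[(f(X)-t)_+\big]\leq K\sum_j\bl_j\Inf_j(g_t).
\label{eq:level}
\end{equation}
We may assume that $f$ exceeds $t$ somewhere, so that $g_t$ is nonconstant. If $g_t(x)\neq g_t(y)$, then $|f(x)-f(y)|\geq|f(x)-t|$. Therefore $\mu(x)=\lambda(x)/|f(x)-t|$ is a certificate for $g_t$.

Take $w_j=1/\bl_j$ when $\bl_j>0$, and $w_j=1$ otherwise. In the latter case, $\lambda_j$ vanishes identically and $\Inf_j(g_t)=0$, so variable $j$ contributes to none of the sums below. Let
\[
S(x,y)=\sum_{j:\,x_j\neq y_j}w_j\lambda_j(x)\lambda_j(y).
\]
Apply Fact~\ref{fact:pairs} and keep only the pairs with $f(X')\leq m$. For these pairs, $t-f(X')\geq t-m$, whence
\begin{equation}
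\sum_j\bl_j\Inf_j(g_t)\geq4(t-m)\,\E\left[\frac{(f(X)-t)_+\,\one_{f(X')\leq m}}{S(X,X')}\right].
\label{eq:pairs}
\end{equation}
By the choice of $w$, we have $\E[S(x,X')]\leq\sum_j\lambda_j(x)\leq K$ for every $x$. For $x$ with $f(x)>t$, the Cauchy--Schwarz inequality thus gives
\[
\E\left[\frac{\one_{f(X')\leq m}}{S(x,X')}\right]\geq\frac{\P[f(X')\leq m]^2}{\E[S(x,X')]}\geq\frac1{4K}.
\]
Inserting this in~\eqref{eq:pairs} proves~\eqref{eq:level}.

\medskip\noindent\textbf{Integration over the levels.}
Fix $\beta>0$, and set $U=\beta(f(X)-m)$ and $h=e^{\beta(f-m)/2}$, so that $h(X)^2=e^U$. We multiply~\eqref{eq:level} by $e^{\beta(t-m)}$ and integrate over $t>m$. The left-hand side becomes $\beta^{-3}\E[\varphi(U_+)]$, where
\[
\varphi(u)=\int_0^uv(u-v)e^v\,\mathrm{d}v=(u-2)e^u+u+2.
\]
On the right-hand side, $g_t(x)$ and $g_t(x^j)$ differ exactly when $t$ lies between $f(x)$ and $f(x^j)$, so that
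\[
\int_m^\infty e^{\beta(t-m)}\Inf_j(g_t)\,\mathrm{d}t\leq\frac1\beta\,\E\big|h(X)^2-h(X^j)^2\big|.
\]
For real numbers $p\geq q>0$,
\[
p^2-q^2=(p-q)^2+2pq\,(1-q/p)\leq(p-q)^2+2pq\log(p/q).
\]
Consequently,
\[
\frac1\beta\big|h(x)^2-h(x^j)^2\big|\leq\frac1\beta\,(D_jh(x))^2+h(x)h(x^j)\,|D_jf(x)|.
\]
Put $a_j=\bl_j/(rK)$. Then $a_j\in[0,1]$ and $\sum_ja_j\leq1/r$. By Technical Lemma~\ref{tech:exp} with $b=\beta/2$, which is unaffected by the constant factor $e^{-\beta m/2}$, and by~\eqref{eq:incr},
\[
\sum_j\frac{a_j}{\beta}\,\E\big|h(X)^2-h(X^j)^2\big|\leq\big(2d+\Gamma(1/r)\big)\,\E[e^U].
\]
In view of~\eqref{eq:theta}, we have shown that
\begin{equation}
\E[\varphi(U_+)]\leq\theta\beta^3\,\E[e^U]\qquad\text{for all }\beta>0.
\label{eq:master}
\end{equation}

\medskip\noindent\textbf{Conclusion.}
Since $\varphi(u)\geq u^3/6$ for $u\geq0$, dividing~\eqref{eq:master} by $\beta^3$ and letting $\beta\to0$ gives $\E[(f(X)-m)_+^3]\leq6\theta$.

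Next, $\varphi(u_+)\geq(u-2)e^u$ for all real $u$. With $\Lambda(\beta)=\log\E[e^{\beta(f(X)-m)}]$, inequality~\eqref{eq:master} therefore implies
\[
\beta\Lambda'(\beta)=\frac{\E[Ue^U]}{\E[e^U]}\leq2+\theta\beta^3.
\]
The function $\Lambda$ is convex and vanishes at zero, so $\Lambda(\beta)\leq\beta\Lambda'(\beta)\leq2+\theta\beta^3$. Markov's inequality with $\beta=\sqrt{t/(3\theta)}$ yields
\[
\P[f(X)-m\geq t]\leq\exp\left(2-\frac{2}{3\sqrt3}\sqrt{\frac{t^3}{\theta}}\right)\leq e^2\exp\left(-\sqrt{\frac{t^3}{9\theta}}\right).
\]
The function $1-f$ has the same certificate and the same absolute increments as $f$, and it has median $1-m$. Both estimates thus hold for $m-f$ as well. We conclude by noting that $2e^2\leq15$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
None of the three operations increases the degree or produces values outside $[0,1]$, and $(i)$ is immediate.

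For $(ii)$, two points of a cell differ only in free variables, which gives the certificate. To obtain~\eqref{eq:incr}, extend $h$ by zero outside the cell and $a$ by zero outside $J$, apply~\eqref{eq:incr} to $f$, and divide by the probability of the cell.

For $(iii)$, let $g=\E[f(X)\mid X_J]$. The certificate is obtained by averaging the certificate inequalities of $(ii)$ over the coordinates outside $J$. For $j\in J$, Jensen's inequality gives $|D_jg|\leq\E[\,|D_jf(X)|\mid X_J]$. Hence~\eqref{eq:incr} for $g$ follows from~\eqref{eq:incr} for $f$, applied to functions $h$ of $x_J$ and vectors $a$ supported on $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\textbf{First statement.} We adapt the averaging step of \citet{Tur}. Let
\[
J=\{j:\Inf_j(f)>2V\bl_j/K\},\qquad g=\E[f(X)\mid X_J].
\]
Then
\[
V-\V[g]=\sum_{S\not\subset J}\hat f(S)^2\leq\frac14\sum_{j\notin J}\Inf_j(f)\leq\frac{V}{2K}\sum_j\bl_j\leq\frac V2.
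\]
In particular, $g$ is nonconstant. By Lemma~\ref{lem:closure}$(iii)$, it satisfies Model~\ref{mod:general} with a certificate whose weights are $(\bl_j)_{j\in J}$. Hence $J$ is nonempty and $r=\max_{j\in J}\bl_j/K$ belongs to $(0,1]$. If $m$ is a median of $g$, Theorem~\ref{thm:conc} gives
\[
(V/2)^{3/2}\leq\V[g]^{3/2}\leq\E|g-m|^3\leq12\,\theta(r).
\]
As $12\cdot2^{3/2}\leq34$, we get $\theta(r)\geq V^{3/2}/34$. A variable $j\in J$ with $\bl_j=rK$ satisfies $\Inf_j(f)>2Vr$, by definition of $J$.

\medskip\noindent\textbf{Second statement.} In a leaf $A$ of $\tree_r$, every free variable satisfies $\bl_j(A)\leq rK$. By Lemma~\ref{lem:closure}$(ii)$ and Theorem~\ref{thm:conc}, the label $m_A$ of this leaf satisfies
\[
\P\big[|f(X)-m_A|\geq\varepsilon\mid X\in A\big]\leq15e^{-L}=\delta/2.
\]
This is trivially true as well if $A$ has no free variable. Truncate $\tree_r$ at depth $k\lceil e/r\rceil$, where $k=\lceil\log(2/\delta)\rceil$. By Proposition~\ref{prop:depth}, the truncation changes the prediction with probability at most $\delta/2$, so~\eqref{eq:approx} holds. Finally, $k\leq L$ and $\lceil e/r\rceil\leq4/r$.
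\end{proof}

To prove Proposition~\ref{prop:poly}, we approximate the absolute value by a trigonometric expression.

\begin{techlemma}
\label{tech:sign}
For every integer $N\geq1$ and every $u\in[-1,1]$,
\[
|u|\leq\frac1N+\frac4\pi\sum_{k=1}^N\frac{u\sin((2k-1)u)}{2k-1}.
\]
\end{techlemma}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
\textbf{Signed increments.} On the complex space $L^2(\Omega)$, with $\langle\phi,\psi\rangle=\E[\overline{\phi(X)}\psi(X)]$, consider the self-adjoint operators
\[
(F\psi)(x)=\big(f(x)-\tfrac12\big)\psi(x),\qquad(H\psi)(x)=\sum_ja_j\psi(x^j).
\]
We have $\|F\|\leq1/2$ and $H\chi_S=\omega_S\chi_S$, where $\omega_S=\sum_ja_j-2\sum_{j\in S}a_j$. Since $f$ has degree at most $d$, the entry $\langle\chi_S,F\chi_{S'}\rangle$ vanishes unless $|S\triangle S'|\leq d$, in which case $|\omega_S-\omega_{S'}|\leq2d$. For any $\psi$, the function
\[
q(t)=\langle\psi,e^{itH}Fe^{-itH}\psi\rangle,\qquad t\in\mathbb{R},
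\]
is therefore a finite linear combination of exponentials $e^{i\omega t}$ with $\omega\in[-2d,2d]$. It is bounded by $\|\psi\|^2/2$. Bernstein's inequality \citep[Chapter~11]{Boas} states that such a function satisfies $\sup|q'|\leq2d\sup|q|$. At $t=0$, this gives
\begin{equation}
|\langle\psi,(FH-HF)\psi\rangle|\leq d\,\|\psi\|^2.
\label{eq:commutator}
\end{equation}

\medskip\noindent\textbf{Absolute increments.} Observe that
\[
((FH-HF)\psi)(x)=\sum_ja_j\,D_jf(x)\,\psi(x^j).
\]
Choose $\psi=he^{i\xi f}$ with $\xi\in\mathbb{R}$. Then $\overline{\psi(x)}\psi(x^j)=h(x)h(x^j)e^{-i\xi D_jf(x)}$, and taking the imaginary part in~\eqref{eq:commutator} yields
\begin{equation}
\sum_ja_j\,\E\big[h(X)h(X^j)\,D_jf(X)\sin(\xi D_jf(X))\big]\leq d\,\E[h(X)^2].
\label{eq:sine}
\end{equation}
Apply Technical Lemma~\ref{tech:sign} with $u=D_jf(X)$ and $N=\lceil s\rceil$, and then~\eqref{eq:sine} with $\xi=1,3,\dots,2N-1$. Since $h\geq0$ and $\E[h(X)h(X^j)]\leq\E[h(X)^2]$, the left-hand side of~\eqref{eq:incr} is at most
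\[
\left(\frac sN+\frac{4d}\pi\sum_{k=1}^N\frac1{2k-1}\right)\E[h(X)^2].
\]
The sum over $k$ is at most $1+\frac12\log(2N-1)\leq1+\frac12\log(3s)$, and $\frac4\pi(1+\frac12\log3)\leq2$. The factor in parentheses is thus at most $1+2d+d\log s\leq d(3+\log s)$. The last statement follows by taking $h=1$ and $a_j=\one_{j\in J}$.
\end{proof}

\begin{techlemma}
\label{tech:invert}
Let $\ell(r)=5+\log(1/r)$. If $r\in(0,1]$ and $r\ell(r)\geq v>0$, then $\ell(r)\leq5+2\log(5/v)$.
\end{techlemma}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Fact~\ref{fact:cert} and Proposition~\ref{prop:poly}, Model~\ref{mod:general} holds with $K=3d^2$ and $\theta(r)=9d^5r\ell(r)$.

Let $r$ and $j$ be given by Theorem~\ref{thm:general}$(i)$. Then $r\ell(r)\geq V^{3/2}/(306\,d^5)$, and so
\begin{equation}
\Inf_j(f)\geq2Vr\geq\frac{V^{5/2}}{153\,d^5\ell(r)}.
\label{eq:infl}
\end{equation}
Since $V\leq1/4$, we have $d/V\geq4$, and Technical Lemma~\ref{tech:invert} gives
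\[
\ell(r)\leq5+2\log\big(1530\,d^5V^{-3/2}\big)\leq20+10\log(d/V)\leq25\log(d/V).
\]
This proves the first statement.

For the second, let $v=\varepsilon^3/(81\,d^5L^2)$. The function $r\ell(r)$ is continuous, tends to $0$ at $0$, and exceeds $v$ at $1$. We may thus choose $r\in(0,1]$ with $r\ell(r)=v$, which means that $\theta(r)=\varepsilon^3/(9L^2)$. Theorem~\ref{thm:general}$(ii)$ provides a tree satisfying~\eqref{eq:approx}, of depth at most
\begin{equation}
\frac{4L}{r}=324\,\frac{d^5L^3}{\varepsilon^3}\,\ell(r).
\label{eq:depth}
\end{equation}
Since $dL/\varepsilon\geq\log30$, Technical Lemma~\ref{tech:invert} gives
\[
\ell(r)\leq5+2\log\big(405\,d^5L^2\varepsilon^{-3}\big)\leq17.1+10\log(dL/\varepsilon)\leq24\log(dL/\varepsilon),
\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quantum}]
The operator $O_x$ is unitary and self-adjoint, and $\|2M-I\|\leq1$. Hence there are contractions $W_1,\dots,W_{2T-1}$, independent of $x$, such that
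\[
2f(x)-1=\langle u,O_xW_1O_x\cdots W_{2T-1}O_xu\rangle.
\]
For $1\leq t\leq2T$, define
\[
v_t(x)=(O_xW_1\cdots O_xW_{t-1})^*u,\qquad w_t(x)=W_tO_x\cdots W_{2T-1}O_xu,
\]
with $v_1=w_{2T}=u$. These vectors have norm at most one. Replace the $2T$ factors $O_x$ by $O_{x^j}$ one at a time, from right to left. Since $O_x-O_{x^j}=2x_j\Pi_j$, we obtain
\[
|D_jf(x)|\leq\sum_{t=1}^{2T}\|\Pi_jv_t(x)\|\,\|\Pi_jw_t(x^j)\|.
\]
As $a_j\leq1$, the Cauchy--Schwarz inequality bounds the left-hand side of~\eqref{eq:incr} by
\[
\sum_{t=1}^{2T}\Big(\sum_j\E\big[h(X)^2\|\Pi_jv_t(X)\|^2\big]\Big)^{1/2}\Big(\sum_j\E\big[h(X^j)^2\|\Pi_jw_t(X^j)\|^2\big]\Big)^{1/2}.
\]
Each $X^j$ is uniform on $\Omega$, and $\sum_j\|\Pi_jz\|^2\leq\|z\|^2$ for every vector $z$. Both factors are therefore at most $\E[h(X)^2]^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
By Fact~\ref{fact:cert} and Proposition~\ref{prop:quantum}, Model~\ref{mod:general} holds with $d=2T$, $K=3d^2$ and $\theta(r)=27d^5r$. The influence bound is trivial if $\V[f]=0$. Otherwise, the derivation of~\eqref{eq:infl} applies with $\ell(r)$ replaced by $3$. The same replacement is valid in~\eqref{eq:depth}. It remains to note that $153\cdot3\cdot2^5\leq15000$ and $324\cdot3\cdot2^5\leq32000$.
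\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decision}]
Apply Theorem~\ref{thm:quantum} to the acceptance probability $f$, with $\varepsilon=1/6$ and $\delta=\alpha\rho$. At every point of the domain where $|f-\tilde f|<1/6$, we have $|F-\tilde f|<1/2$, so rounding $\tilde f$ gives $F$. There are at most $\alpha\rho2^n$ other points in the domain.
\end{proof}

\begin{proof}[Proof of Technical Lemma~\ref{tech:exp}]
Let $R_k=\sum_{|S|>k}\hat h(S)^2$, and let $Z_c$ denote a Poisson variable with mean $c$. For an integer $l\geq0$, the function $P_l=\sum_{k=0}^l(bf)^k/k!$ has degree at most $ld$. Since $0\leq f\leq1$,
\[
0\leq h(x)-P_l(x)=h(x)\,\P[Z_{bf(x)}>l]\leq h(x)\,\P[Z_b>l].
\]
Hence $R_{ld}\leq\E[(h-P_l)^2]\leq\P[Z_b>l]\,\E[h^2]$. As $R_k$ is nonincreasing in $k$,
\[
\frac14\sum_j\Inf_j(h)=\sum_{k\geq0}R_k\leq d\sum_{l\geq0}R_{ld}\leq d\,\E[Z_b]\,\E[h^2]=bd\,\E[h^2].\qedhere
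\]
\end{proof}

\begin{proof}[Proof of Technical Lemma~\ref{tech:sign}]
Both sides are even and the case $u=0$ is clear, so let $0<u\leq1$. The Fourier series of the square wave gives
\[
\frac4\pi\sum_{k\geq1}\frac{\sin((2k-1)u)}{2k-1}=1.
\]
The partial sums $\sum_{k=1}^{l}\sin((2k-1)u)=\sin^2(lu)/\sin u$ lie in $[0,1/\sin u]$. By summation by parts,
\[
\frac{4u}\pi\,\Big|\sum_{k>N}\frac{\sin((2k-1)u)}{2k-1}\Big|\leq\frac{4u}{\pi(2N+1)\sin u}\leq\frac1N,
\]
where we used $u/\sin u\leq\pi/2$.
\end{proof}

\begin{proof}[Proof of Technical Lemma~\ref{tech:invert}]
We have $\log(1/r)\leq2(r^{-1/2}-1)$, so that $\ell(r)\leq5r^{-1/2}$. Thus $v\leq5\sqrt r$, that is, $\log(1/r)\leq2\log(5/v)$.
\end{proof}

\end{document}
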